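# Bias Correction and Inference for Nonlinear Panels of Any Dimension with Multi-Way Fixed Effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nonlinear models with crossed fixed effects are often fitted to data with three or more indices. The incidental parameter bias can then exceed the standard error by a power of the sample size, and the existing corrections are confined to two or three dimensions of comparable length. We treat arrays of any order, with any collection of main and interaction effects. We propose a jackknife that divides the cells at random into $K$ folds and extrapolates in $K$. It is asymptotically normal and correctly centred, and its variance is the inverse Fisher information, as soon as every effect is shared by a fixed power of $\log N$ observations, where $N$ is the sample size. The relative lengths of the dimensions are otherwise unrestricted, no homogeneity is imposed on effects or regressors, and lagged outcomes are allowed. For independent observations, we also prove the heuristic of Fernández-Val and Weidner (2018) that the leading bias has one term for each set of effects.

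## 1 Introduction

Since Neyman and Scott (1948), it has been understood that estimating many fixed effects distorts the estimate of a common parameter. For one-way panels, the distortion is removed by the corrections of Hahn and Newey (2004) and Dhaene and Jochmans (2015), among others. Fernández-Val and Weidner (2016) extend the theory to two-way panels whose dimensions grow at the same rate.

Data on trade, migration and employment often carry more indices (Mátyás, 2017). Three indices already admit 64 specifications of the effects (Lu et al., 2021), and a model for exporters, importers, sectors and years has four. Fernández-Val and Weidner (2018) argue heuristically that each set of effects adds a bias proportional to its number of parameters divided by the sample size. In three dimensions, Hinz et al. (2020) propose corrections for binary choice, Weidner and Zylkin (2021) analyse Poisson regression, and Czarnowske and Stammann (2025) develop a theory for M-estimators. For logit and multiplicative models, effects can instead be differenced out (Charbonneau, 2017; Jochmans, 2017). We know of no theory for general likelihoods that covers arrays of arbitrary order.

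The difficulty is more than notational. Consider an array with $D$ sides of length $n$ and all effects that depend on $D-1$ indices.

| Order $D$ | Standard error | Bias | Bias after one correction | Corrections needed |
|---|---|---|---|---|
| 2 | $n^{-1}$ | $n^{-1}$ | $n^{-2}$ | 1 |
| 3 | $n^{-3/2}$ | $n^{-1}$ | $n^{-2}$ | 1 |
| 4 | $n^{-2}$ | $n^{-1}$ | $n^{-2}$ | 2 |
| $D$ | $n^{-D/2}$ | $n^{-1}$ | $n^{-2}$ | $\lfloor D/2\rfloor$ |

From four dimensions on, removing the leading bias is not enough. The same happens in two dimensions when one side is much longer than the other. Higher-order corrections are available when the nuisance parameters belong to separate units (Dhaene and Jochmans, 2015; Bonhomme et al., 2024). Crossed effects, however, link all cells to one another.

Our contributions are as follows.

1. We construct an estimator that is asymptotically normal, centred and efficient for every order and every specification. It needs only polylogarithmically many observations per effect, and it is computed by refitting the model on subsamples.
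2. We prove the additive formula for the leading bias, for arrays of any order with independent observations.
3. We show that weighted projections on crossed effects are bounded in the maximum norm, with a constant that does not depend on the lengths of the sides. This is what makes expansions of every order tractable.

Section 2 contains the model, the procedure and the theory. Section 3 gives an example in which our rate condition is exact, and Section 4 concludes. The proofs are in the Appendix.

We write $[n]=\{1,\dots,n\}$, and $\|\cdot\|$ for the Euclidean norm of a vector, matrix or tensor. For an array, $\|\cdot\|_\infty$ is the maximum of this norm over cells. For a random element, $\|\cdot\|_{L^h}=(E\|\cdot\|^h)^{1/h}$. Limits are taken as $N\to\infty$.

## 2 Model, Assumptions and Estimation Method

The cells are $\mathbf i=(i_1,\dots,i_D)\in[n_1]\times\dots\times[n_D]$, and $N=\prod_d n_d$. For $A\subseteq[D]$, let $\mathbf i_A=(i_d)_{d\in A}$ and $n_A=\prod_{d\in A}n_d$.

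A specification is a nonempty family $\mathcal A$ of nonempty proper subsets of $[D]$. We may assume that no member contains another. The fixed effects range over
$$
\mathcal F=\Big\{\pi:\ \pi_{\mathbf i}=\sum_{A\in\mathcal A}\alpha^A_{\mathbf i_A}\Big\}.
$$
The smallest number of observations that share an effect is
$$
m=\min_{A\in\mathcal A}N/n_A .
$$

Cell $\mathbf i$ carries data $z_{\mathbf i}$ and contributes the log-likelihood $\ell_{\mathbf i}(\boldsymbol\phi)=\ell(z_{\mathbf i};\boldsymbol\beta,\pi)$, where $\boldsymbol\phi=(\boldsymbol\beta^\top,\pi)^\top\in\mathbb R^{p+1}$. The true values are $\boldsymbol\beta^0$ and a nonrandom $\pi^0\in\mathcal F$. The integers $D$ and $p$ are fixed. The fixed effects estimator maximises $\sum_{\mathbf i}\ell_{\mathbf i}(\boldsymbol\beta,\pi_{\mathbf i})$ over $\mathbb R^p\times\mathcal F$.

Derivatives without an argument are evaluated at the truth. Put
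$$
\mathbf W_{\mathbf i}=-E\nabla^2\ell_{\mathbf i},\qquad w_{\mathbf i}=-E\,\partial_\pi^2\ell_{\mathbf i}.
$$
The average information $\bar{\mathbf W}$ about $\boldsymbol\beta$ is defined by
$$
\mathbf b^\top\bar{\mathbf W}\mathbf b=\min_{\pi\in\mathcal F}\frac1N\sum_{\mathbf i}(\mathbf b^\top,\pi_{\mathbf i})\,\mathbf W_{\mathbf i}\,(\mathbf b^\top,\pi_{\mathbf i})^\top. \tag{2.1}
$$
The minimiser is linear in $\mathbf b$. We write the minimising vectors as $(\mathbf b^\top,\pi_{\mathbf i})^\top=\mathbf G_{\mathbf i}\mathbf b$, which defines $(p+1)\times p$ matrices $\mathbf G_{\mathbf i}$.

### 2.1 Estimation Procedure

Fix an integer $r\ge0$, and let $R=\lceil 4^r/\sqrt m\,\rceil$.

---

**Step 1.** Group the cells into clusters.

- If the observations are independent, each cell is a cluster.
- If they are serially dependent along the last index and $n_D\le\log^4N$, each time series is a cluster.
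- If they are serially dependent and $n_D>\log^4N$, alternately keep $\lceil\log^3N\rceil$ periods and discard $\lceil\log^2N\rceil$ periods. Each kept stretch of each series is a cluster.

Let $L$ be the largest cluster size.

**Step 2.** For each $K\in[r+1]$, assign the clusters independently and uniformly to $K$ folds, and compute the fixed effects estimator of $\boldsymbol\beta$ on each fold. Use the value $\mathbf 0$ if there is no unique maximiser. Do this $R$ times independently, and let $\bar{\boldsymbol\beta}_K$ be the average of the $KR$ estimates.

**Step 3.** Report
$$
\widetilde{\boldsymbol\beta}_r=\sum_{K=1}^{r+1}c_{r,K}\,\bar{\boldsymbol\beta}_K,\qquad c_{r,K}=(-1)^{K-1}\binom{r+1}{K}. \tag{2.2}
$$
Compute $\widehat{\mathbf W}$ from (2.1) on the kept cells, with $\mathbf W_{\mathbf i}$ replaced by $-\nabla^2\ell_{\mathbf i}$ evaluated at the fit with $K=1$.

---

**Remark 1.** The $(r+1)$-th finite difference of a polynomial $g$ of degree at most $r$ vanishes. Hence
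$$
\sum_{K=1}^{r+1}c_{r,K}\,g(K)=g(0),\qquad\text{and also}\qquad \sum_K|c_{r,K}|\le2^{r+1}. \tag{2.3}
$$
We show that every term of the bias on a random fold is a polynomial in $K$ with no constant term, so (2.2) removes the bias order by order. Combining subsample estimates in this way goes back to Quenouille (1956) and Schucany et al. (1971). Hughes (2022) develops a jackknife that leaves out scattered cells of a network. The split-panel jackknife requires different parts of the panel to have the same bias. Here the random assignment supplies that property.

### 2.2 Main Assumptions

Let $C_1\ge 1$ be a constant.

**Assumption 1.** One of the following holds.

(a) The $z_{\mathbf i}$ are independent.

(b) The series $\{z_{\mathbf i}:i_D\in[n_D]\}$ are independent across $(i_1,\dots,i_{D-1})$. Each is absolutely regular, with coefficient at most $C_1\exp(-s/C_1)$ at lag $s$.

**Assumption 2.**

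1. Each $\ell_{\mathbf i}$ is concave, with the value $-\infty$ allowed. It is infinitely differentiable on the ball of radius $1/C_1$ around its true argument. With the supremum taken over that ball,
$$
\big\|\sup\|\nabla^k\ell_{\mathbf i}\|\,\big\|_{L^h}\le(C_1kh)^{C_1k}\qquad\text{for all }k,h\ge1 .
$$
2. The scores $\nabla\ell_{\mathbf i}$ have mean zero and covariance $\mathbf W_{\mathbf i}$, and are uncorrelated across cells.
3. $w_{\mathbf i}\ge1/C_1$ for all $\mathbf i$, and $\lambda_{\min}(\bar{\mathbf W})\ge1/C_1$.

**Assumption 3.** $m\ge(\log N)^{C_0}$, where $C_0$ is a sufficiently large constant that depends only on $(D,p,C_1)$.

Assumption 1(b) allows lagged outcomes and does not require stationarity. By Cauchy's estimates, Assumption 2.1 holds for logit, probit, Poisson and Gaussian models with bounded regressors and parameters. Assumption 2.2 holds for a correctly specified conditional likelihood. Assumption 2.3 excludes regressors that the effects absorb.

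Assumption 3 is the only restriction on the shape of the array. Some growth of $m$ cannot be avoided, since root-$N$ estimation fails in two-period probit panels (Chamberlain, 2010).

### 2.3 Asymptotic Properties

For a real array $f$, let $\mathbf Hf$ be the unique $u\in\mathcal F$ such that
$$
\sum_{\mathbf i}v_{\mathbf i}(w_{\mathbf i}u_{\mathbf i}-f_{\mathbf i})=0\qquad\text{for all }v\in\mathcal F. \tag{2.4}
$$
The matrix $\mathbf H$ is symmetric and positive semidefinite. Let $w_A(\mathbf i)=\sum_{\mathbf j:\,\mathbf j_A=\mathbf i_A}w_{\mathbf j}$ and $n_{\min}=\min_dn_d$.

**Lemma 1.** *Suppose that the $w_{\mathbf i}$ lie between two positive constants. Then, with $C$ depending only on these constants and on $D$,*

1. $\max_{\mathbf i}\sum_{\mathbf j}|H_{\mathbf{ij}}|\le C$;
2. $\max_{\mathbf i,\mathbf j}|H_{\mathbf{ij}}|\le C/m$;
3. $\sum_{\mathbf i}\big|H_{\mathbf{ii}}-\sum_{A\in\mathcal A}1/w_A(\mathbf i)\big|\le CN/(m\sqrt{n_{\min}})$.

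For two-way panels, bounds of this kind follow from the approximation of the inverse Hessian in Fernández-Val and Weidner (2016). Part 1 handles overlapping interactions by working through the slices of the array, from the largest to the smallest. Part 3 replaces a joint projection by a sum of projections, as Feng et al. (2024) do for crossed factor structures.

**Theorem 1.** *Let Assumptions 1–3 hold, and let $0\le r\le\log N$. There are nonrandom vectors $\mathbf B_r$ such that*
$$
\sqrt N\,\bar{\mathbf W}^{1/2}\big(\widetilde{\boldsymbol\beta}_r-\boldsymbol\beta^0-\mathbf B_r\big)\to_DN(\mathbf 0,\mathbf I_p),\qquad
\|\mathbf B_r\|\le\Big(\frac{\{C(r+1)L\}^{C}}{m}\Big)^{r+1},
$$
*where $C$ depends only on $(D,p,C_1)$. Moreover, $\widehat{\mathbf W}-\bar{\mathbf W}\to_P\mathbf 0$.*

The asymptotic variance $\bar{\mathbf W}^{-1}/N$ is the inverse Fisher information for $\boldsymbol\beta$ when the effects are unknown. Thus the correction has no first-order cost, even when $r$ grows.

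With independent observations, $\widetilde{\boldsymbol\beta}_0$ is the usual fixed effects estimator. The next result identifies its leading bias.

**Theorem 2.** *Let Assumptions 1(a), 2 and 3 hold, and put $\mathbf t_{\mathbf i}=E\big[\partial_\pi\nabla\ell_{\mathbf i}\,\partial_\pi\ell_{\mathbf i}+\tfrac12\partial_\pi^2\nabla\ell_{\mathbf i}\big]$. Then*
$$
\mathbf B_0=\sum_{A\in\mathcal A}\mathbf B^A+O\Big(\frac1{m\sqrt{n_{\min}}}\Big),\qquad
\mathbf B^A=\bar{\mathbf W}^{-1}\frac1N\sum_{\mathbf i}\frac{\mathbf G_{\mathbf i}^\top\mathbf t_{\mathbf i}}{w_A(\mathbf i)}=O\Big(\frac{n_A}N\Big).
$$

Each $\mathbf B^A$ has the form of a one-way bias. When all sides grow, the remainder is $o(1/m)$, which confirms the heuristic of Fernández-Val and Weidner (2018).

### 2.4 Selection of the Order of Correction

The order can be chosen from the shape of the array alone.

**Theorem 3.** *Let Assumptions 1–3 hold, and let $r=\lceil\log N/\log m\rceil$. Then*
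$$
\sqrt N\,\widehat{\mathbf W}^{1/2}\big(\widetilde{\boldsymbol\beta}_r-\boldsymbol\beta^0\big)\to_DN(\mathbf 0,\mathbf I_p),
$$
*and the procedure solves $N^{o(1)}$ concave maximisation problems. The same limit holds for fixed $r$ if $N=o(m^{2r+2})$ under Assumption 1(a), or if $N=O(m^{2r+2-\delta})$ for some $\delta>0$ under Assumption 1(b).*

For the arrays in the table, $r=\lfloor D/2\rfloor$ suffices, and $R=1$ in large samples. For example, a four-way logit or probit model is corrected by $3\bar{\boldsymbol\beta}_1-3\bar{\boldsymbol\beta}_2+\bar{\boldsymbol\beta}_3$, which takes six fits.

## 3 An Analytical Example

We show that the condition $N=o(m^{2r+2})$ cannot be weakened for $\widetilde{\boldsymbol\beta}_r$ with fixed $r$. Let $y_{\mathbf i}=\theta_{\mathbf i}+\sigma\varepsilon_{\mathbf i}$, where $\theta\in\mathcal F$ is bounded and the $\varepsilon_{\mathbf i}$ are independent standard normal. With $\beta=1/\sigma$ and $\pi=\theta/\sigma$, the log-likelihood is
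$$
\ell_{\mathbf i}=\log\beta-\tfrac12(\beta y_{\mathbf i}-\pi)^2 .
$$
It satisfies Assumption 2, with $\bar W=2\sigma^2$. Let Assumption 3 hold, and put $\kappa=\dim(\mathcal F)/N$, so that $1/m\le\kappa\le|\mathcal A|/m$.

Consider one of $K$ folds. By Lemma A.4, the effects are identified on it with probability tending to one. The residual sum of squares is then $\sigma^2(\sum_{\rm fold}\varepsilon_{\mathbf i}^2-\chi^2)$, where $\chi^2$ is chi-squared with $\dim\mathcal F$ degrees of freedom given the fold. The fold has $N/K+O_P(\sqrt N)$ cells, so its estimate satisfies
$$
\frac{\widehat\beta}{\beta^0}=(1-K\kappa)^{-1/2}-\frac K{2N}\sum_{\rm fold}(\varepsilon_{\mathbf i}^2-1)+o_P(N^{-1/2}).
$$
Expand the first term in powers of $K\kappa$. By (2.3) and $\sum_Kc_{r,K}K^{r+1}=(-1)^r(r+1)!$,
$$
\frac{\widetilde\beta_r}{\beta^0}-1=-\frac1{2N}\sum_{\mathbf i}(\varepsilon_{\mathbf i}^2-1)+(-1)^r\frac{(2r+1)!!}{2^{r+1}}\,\kappa^{r+1}\{1+o(1)\}+o_P(N^{-1/2}).
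$$
The limit is therefore centred if and only if $N=o(m^{2r+2})$. In particular, the last column of the table is exact for this family of estimators.

## 4 Conclusion

We have shown that the incidental parameter bias of a smooth concave likelihood can be removed, with no loss of efficiency, in arrays of any order and under any specification of crossed effects. Polylogarithmically many observations per effect are enough. The results concern complete arrays and the common parameter. They do not cover missing cells or average partial effects. We have not optimised the exponent $C_0$ or studied finite-sample performance.

## Appendix

Write $\Lambda=\log N$. The symbol $C$ denotes constants that depend only on $(D,p,C_1)$. Assumption 3 is used to ensure that $\Lambda^C\le m^{1/100}$ for the finitely many such constants that occur. Throughout, $N$ is large.

### A.1 Preliminary Lemmas

**Lemma A.1.** *It suffices to prove Theorem 1 when no period is discarded and the clusters are independent, with $L\le\Lambda^4$.*

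From here on we work in that case. Let $\mathcal V$ be the space of arrays $\mathbf v_{\mathbf i}=(\mathbf b^\top,\pi_{\mathbf i})^\top$ with $\mathbf b\in\mathbb R^p$ and $\pi\in\mathcal F$. Equip it with $\langle\mathbf u,\mathbf v\rangle_W=\sum_{\mathbf i}\mathbf u_{\mathbf i}^\top\mathbf W_{\mathbf i}\mathbf v_{\mathbf i}$. With $\boldsymbol\iota$ the last unit vector of $\mathbb R^{p+1}$, define
$$
\boldsymbol\Pi_{\mathbf{ij}}=N^{-1}\mathbf G_{\mathbf i}\bar{\mathbf W}^{-1}\mathbf G_{\mathbf j}^\top+H_{\mathbf{ij}}\,\boldsymbol\iota\boldsymbol\iota^\top. \tag{A.1}
$$

**Lemma A.2.**

1. *For every array $\mathbf f$, we have $\boldsymbol\Pi\mathbf f\in\mathcal V$, and $\langle\mathbf v,\boldsymbol\Pi\mathbf f\rangle_W=\sum_{\mathbf i}\mathbf v_{\mathbf i}^\top\mathbf f_{\mathbf i}$ for all $\mathbf v\in\mathcal V$.*
2. *On $\mathcal V$, the ratio of $\langle\mathbf v,\mathbf v\rangle_W$ to $\sum_{\mathbf i}\|\mathbf v_{\mathbf i}\|^2$ lies in $[1/C,C]$.*
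3. *$\|\mathbf G_{\mathbf i}\|\le C$, the row and column sums of $\|\boldsymbol\Pi_{\mathbf{ij}}\|$ are at most $C$, and $\|\boldsymbol\Pi_{\mathbf{ij}}\|\le C/m$. The entries in the first $p$ rows of $\boldsymbol\Pi_{\mathbf{ij}}$ are at most $C/N$ in absolute value.*

Fix one of $K$ folds, and let $\xi_{\mathbf i}$ be $K$ times its indicator. Then $\xi$ is constant on clusters, independent across clusters and independent of the data. It satisfies
$$
E\xi_{\mathbf i}^s=K^{s-1}\qquad(s\ge1). \tag{A.2}
$$
The estimator on the fold maximises $\sum_{\mathbf i}\xi_{\mathbf i}\ell_{\mathbf i}$. Put
$$
a_0=\xi\nabla\ell,\qquad a_1=\xi\nabla^2\ell+\mathbf W,\qquad a_k=\xi\nabla^{k+1}\ell/k!\quad(k\ge2).
$$
In each cell, $a_k$ is a $k$-linear map into $\mathbb R^{p+1}$. Both $a_0$ and $a_1$ have mean zero. Define $\boldsymbol\Delta_1=\boldsymbol\Pi a_0$ and, for $j\ge2$,
$$
\boldsymbol\Delta_j=\boldsymbol\Pi\Big\{a_1[\boldsymbol\Delta_{j-1}]+\sum_{k=2}^{j}\ \sum_{j_1+\dots+j_k=j}a_k[\boldsymbol\Delta_{j_1},\dots,\boldsymbol\Delta_{j_k}]\Big\}. \tag{A.3}
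$$
Let $\boldsymbol\delta_j\in\mathbb R^p$ be the $\boldsymbol\beta$-component of $\boldsymbol\Delta_j\in\mathcal V$. Let $\mathcal T$ be the operator $\mathbf v\mapsto\boldsymbol\Pi\{a_1[\mathbf v]\}$ on $\mathcal V$. It is self-adjoint by Lemma A.2.1.

**Lemma A.3.** *For all $j,K\ge1$ and all even $h\ge2$, the following hold.*

1. $\|\boldsymbol\Delta_j(\mathbf i)\|_{L^h}\le\{(CjhKL)^Cm^{-1/2}\}^j$.
2. $\|\boldsymbol\delta_j-E\boldsymbol\delta_j\|_{L^2}\le(CjKL)^{Cj}(Nm^{j-1})^{-1/2}$.
3. *The conditional mean of $\boldsymbol\delta_j$ given the data is a polynomial in $K$ of degree at most $2j$.*
4. *$E\boldsymbol\delta_j=\sum_{s=1}^{2j}\boldsymbol\gamma_{j,s}K^s$, where $\boldsymbol\gamma_{j,s}$ does not depend on $K$ and $\|\boldsymbol\gamma_{j,s}\|\le(CjL)^{Cj}m^{-\max(s,\,j/2)}$.*
5. $E\operatorname{tr}\mathcal T^h\le N(ChKL)^{Ch}m^{-h/2}$.

**Lemma A.4.** *Let $K\le\Lambda+1$ and $J=\lceil\Lambda\rceil$. With probability at least $1-N^{-3}$, the criterion on the fold has a unique maximiser over $\mathcal V$, and its $\boldsymbol\beta$-component satisfies*
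$$
\Big\|\widehat{\boldsymbol\beta}-\boldsymbol\beta^0-\sum_{j=1}^J\boldsymbol\delta_j\Big\|\le N^{-4}.
$$
*On the same event, the negative Hessian at the maximiser equals $\{1+o(1)\}\langle\mathbf v,\mathbf v\rangle_W$, uniformly in $\mathbf v\in\mathcal V$.*

### A.2 Proofs

**Proof of Lemma 1.**

(1). For $S\subseteq[D]$, an $S$-slice is a set of cells on which $\mathbf i_S$ is fixed. Let $|u|_S$ be the largest root mean square of $u$ over the $S$-slices. Thus $|u|_{[D]}=\|u\|_\infty$.

Let $\mathsf M_d$ denote averaging over $i_d$. It is a contraction for every $|\cdot|_S$. This follows from Jensen's inequality if $d\notin S$, and from the triangle inequality if $d\in S$.

Take $u=\mathbf Hf$ and its analysis of variance decomposition
$$
u=\sum_{U\subseteq[D]}u_U,\qquad u_U=\prod_{d\in U}(I-\mathsf M_d)\prod_{d\notin U}\mathsf M_d\,u .
$$
The term $u_U$ depends only on $\mathbf i_U$. It vanishes unless $U$ is contained in a member of $\mathcal A$. The first of these facts gives
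$$
|u_U|_S=|u_U|_{S\cap U}\le2^D|u|_{S\cap U}.
$$

Fix $S$, and write $u=u'+u''$ with $u'=\sum_{U\supseteq S}u_U$. Every $U$ that enters $u''$ has $S\cap U\subsetneq S$. Therefore
$$
|u''|_S\le4^D\max_{S'\subsetneq S}|u|_{S'},
$$
and $u''=0$ if $S=\emptyset$.

Let $\mathcal S$ be an $S$-slice. If $U\supseteq S$, then $u_U1_{\mathcal S}$ still depends only on $\mathbf i_U$. Hence $u'1_{\mathcal S}\in\mathcal F$. Using this array as $v$ in (2.4) gives
$$
\sum_{\mathcal S}w\,u'^2=\sum_{\mathcal S}(f-wu'')u' .
$$
By the Cauchy–Schwarz inequality, $|u'|_S\le C(\|f\|_\infty+|u''|_S)$. Consequently
$$
|u|_S\le C\Big(\|f\|_\infty+\max_{S'\subsetneq S}|u|_{S'}\Big).
$$
Induction on the cardinality of $S$ yields $\|\mathbf Hf\|_\infty\le C\|f\|_\infty$, which is the claim.

(2). The unweighted projection on $\mathcal F$ commutes with permutations of each index. Its diagonal is therefore constant, and equals $\dim(\mathcal F)/N\le|\mathcal A|/m$. It follows that
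$$
H_{\mathbf{ii}}=\sup_{0\ne u\in\mathcal F}\frac{u_{\mathbf i}^2}{\sum_{\mathbf j}w_{\mathbf j}u_{\mathbf j}^2}\le\frac Cm .
$$
Positive semidefiniteness gives the same bound off the diagonal.

(3). The matrix $\mathbf P=w^{1/2}\mathbf Hw^{1/2}$ is the orthogonal projection on $w^{1/2}\mathcal F$. Let $\mathbf P_A$ be its analogue for the single set of effects $A$. It has rank $n_A$ and entries $\sqrt{w_{\mathbf i}w_{\mathbf j}}\,1\{\mathbf i_A=\mathbf j_A\}/w_A(\mathbf i)$.

Put $\mathbf S=\sum_A\mathbf P_A$. Since $\mathbf P\mathbf S=\mathbf S$ and $\dim\mathcal F\le\sum_An_A$,
$$
\|\mathbf S-\mathbf P\|^2=\operatorname{tr}\mathbf S^2-2\operatorname{tr}\mathbf S+\operatorname{tr}\mathbf P\le\sum_{A\ne A'}\operatorname{tr}(\mathbf P_A\mathbf P_{A'}).
$$
There are $N^2/n_{A\cup A'}$ pairs of cells that agree on $A\cup A'$. As $A\not\subseteq A'$, this gives
$$
\operatorname{tr}(\mathbf P_A\mathbf P_{A'})\le C\,\frac{n_An_{A'}}{n_{A\cup A'}}=Cn_{A\cap A'}\le\frac{CN}{m\,n_{\min}} .
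$$
The rank of $\mathbf S-\mathbf P$ is at most $\dim\mathcal F\le CN/m$, so its nuclear norm is at most $CN/(m\sqrt{n_{\min}})$. The nuclear norm bounds the sum of the absolute diagonal entries, and the result follows. ∎

**Proof of Lemma A.1.**

Only the last case of Step 1 needs an argument. The kept periods form a complete array with $N'=\{1-o(1)\}N$ cells, and $m$ changes by a factor $1-o(1)$.

Berbee's (1979) lemma states that a random element can be replaced by a copy that is independent of a given $\sigma$-field and differs from the original with probability equal to the coefficient of absolute regularity between them. Apply it successively along each series. The clusters then agree with independent clusters having the same marginal laws, outside an event of probability at most $NC_1\exp(-\Lambda^2/C_1)\to0$.

It remains to compare $\bar{\mathbf W}$ with its version $\bar{\mathbf W}'$ on the kept array. Let $\|\mathbf b\|=1$. The summands in (2.1) are nonnegative, so $N'\mathbf b^\top\bar{\mathbf W}'\mathbf b\le N\mathbf b^\top\bar{\mathbf W}\mathbf b$.

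Conversely, the minimiser on the kept array is bounded, by Lemma 1.1. Extend it to the discarded periods by copying its values from one kept period. The extension lies in $\mathcal F$, so
$$
N\mathbf b^\top\bar{\mathbf W}\mathbf b\le N'\mathbf b^\top\bar{\mathbf W}'\mathbf b+C(N-N').
$$
Thus $\bar{\mathbf W}'-\bar{\mathbf W}\to\mathbf 0$, and the kept array satisfies the assumptions after a change of constants. ∎

**Proof of Lemma A.2.**

The minimiser in (2.1) is $\pi=-\mathbf Hf$, with $f_{\mathbf i}=\boldsymbol\iota^\top\mathbf W_{\mathbf i}(\mathbf b^\top,0)^\top$. Lemma 1.1 therefore gives $\|\mathbf G_{\mathbf i}\|\le C$.

Every $\mathbf v\in\mathcal V$ can be written uniquely as $\mathbf v_{\mathbf i}=\mathbf G_{\mathbf i}\mathbf b+\boldsymbol\iota\pi_{\mathbf i}$ with $\pi\in\mathcal F$. By the first-order condition of (2.1), the two parts are orthogonal, so
$$
\langle\mathbf v,\mathbf v\rangle_W=N\mathbf b^\top\bar{\mathbf W}\mathbf b+\sum_{\mathbf i}w_{\mathbf i}\pi_{\mathbf i}^2 .
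$$
This identity and (2.4) give part 1. Together with Assumption 2, it also gives part 2. Part 3 follows from (A.1), Lemma 1 and $m\le N$. ∎

**Proof of Lemma A.3.**

We use the usual representation of an implicit expansion by trees. Unfolding (A.3) writes each coordinate of $\boldsymbol\Delta_j(\mathbf i)$ as a sum of at most $C^j$ expressions
$$
\sum_{(\mathbf i_v)}\ \prod_v\Pi_{\mathbf i_{v^-}\mathbf i_v}\,a_{k(v)}(\mathbf i_v). \tag{A.4}
$$
Here $v$ runs over the non-root nodes of a rooted tree, $v^-$ is the parent of $v$, and $k(v)$ is its number of children. The root has one child and carries the label $\mathbf i$. Each factor stands for one scalar entry.

Call $v$ *centred* if $k(v)\le1$. There are exactly $j$ centred nodes. Branching nodes are fewer than leaves, so there are fewer than $2j$ non-root nodes.

A product of expressions (A.4) has the same form, with the trees joined at the root. Consider such a product with $V$ non-root nodes, of which $V_0$ are centred. A labelling determines a partition $\mathcal P$ of these nodes, in which two nodes share a block when their labels lie in the same cluster. Put $\mu=V-|\mathcal P|$. There are at most $V^V$ partitions. We use three facts.

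(F1) If a centred node forms a block by itself, then $E\prod_va_{k(v)}(\mathbf i_v)=0$, by independence of the clusters. Otherwise $\mu\ge V_0/2$, since a block of size $b\ge2$ contributes $b-1\ge b/2$ to $\mu$.

(F2) We have $\sum_v\{k(v)+1\}\le2V$. Assumption 2.1 therefore gives $\prod_v\|a_{k(v)}(\mathbf i_v)\|_{L^V}\le(CKV)^{CV}$. By Hölder's inequality, this bounds the expected absolute product.

(F3) The sum of $\prod_v|\Pi_{\mathbf i_{v^-}\mathbf i_v}|$ over the labellings with partition $\mathcal P$ is at most $C^V(L/m)^\mu$.

To prove (F3), contract each block to a vertex. The result is a connected multigraph with $|\mathcal P|+1$ vertices and $V$ edges. Choose a spanning tree, and bound each of the remaining $\mu$ edges by $C/m$. Then sum out the blocks, starting from the leaves of the spanning tree. In a block of size $b$, one node is the endpoint of the edge that leads towards the root. Given its label, the other labels take at most $L^{b-1}$ values. The sum over its own label is a row or column sum, which is at most $C$. This proves (F3).

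(1). Apply (F1)–(F3) to the $h$-th power of a coordinate of $\boldsymbol\Delta_j(\mathbf i)$. Here $V\le2jh$ and $V_0=jh$. The moment is thus at most $(CjhKL)^{Cjh}m^{-jh/2}$.

(2). The variance of a coordinate of $\boldsymbol\delta_j$ is a sum of covariances between two trees. For a given labelling, the covariance vanishes unless some block meets both trees and no centred node is alone in its block. Hence $\mu\ge j$.

Because a block meets both trees, the contracted graph stays connected when one of the two root edges is deleted. We may therefore leave that edge out of the spanning tree. It is an entry of the first $p$ rows of $\boldsymbol\Pi$, so it is at most $C/N$. The bound in (F3) improves to $C^VL^\mu N^{-1}m^{-(\mu-1)}$. Combining this with (F2) and $V\le4j$ gives the claim.

(3). In (A.4), expand every factor $a_1=\xi\nabla^2\ell+\mathbf W$, and integrate over $\xi$. By (A.2), a block of size $b$ contributes a polynomial in $K$ of degree at most $b-1$. The total degree is at most $\mu\le2j$.

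(4). Now also integrate over the data. The expectation factorises over blocks.

Every tree has a leaf, and its factor is an entry of $\xi\nabla\ell$. Consider the block that contains this leaf. By (A.2), a term of degree zero in $K$ arises only when no other node of the block contributes a factor $\xi$. All other factors in such a term are entries of the nonrandom matrices $\mathbf W_{\mathbf i}$. The term is then a multiple of $E\nabla\ell=\mathbf 0$. Hence $E\boldsymbol\delta_j$ has no constant term.

The coefficient of $K^s$ receives contributions only from partitions with $\mu\ge s$. By (F1), these also satisfy $\mu\ge j/2$. The stated bound follows from (F3) and from (F2) without the factors $\xi$.

(5). The trace of $\mathcal T^h$ equals that of the matrix $(\boldsymbol\Pi a_1)^h$, whose range lies in $\mathcal V$. It is a sum of the form (A.4) over a cycle of $h$ centred nodes, with no root. By (F1), only partitions with $\mu\ge h/2$ contribute. Fix the label of one node, which costs a factor $N$, and argue as for (F3). ∎

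**Proof of Lemma A.4.**

Put $\epsilon=m^{-1/3}$ and $h=2\lceil4\Lambda\rceil$. By Markov's inequality, a random variable exceeds $\exp(1)$ times its $L^h$ norm with probability at most $N^{-8}$.

Apply this with Lemma A.3.1, Lemma A.3.5 and Assumption 2.1, and take a union bound. With probability at least $1-N^{-3}$,
$$
\|\boldsymbol\Delta_j\|_\infty\le\epsilon^j\ \ (j\le J),\qquad
\|\mathcal T\|_{\rm op}\le\epsilon,\qquad
\max_{\mathbf i}\sup\|\nabla^k\ell_{\mathbf i}\|\le\Lambda^{Ck}\ \ (k\le J+2).
$$
We work on this event.

Let $\boldsymbol\phi^0\in\mathcal V$ be the true array, and put $\boldsymbol\Delta^*=\sum_{j\le J}\boldsymbol\Delta_j$, so that $\|\boldsymbol\Delta^*\|_\infty\le2\epsilon$. Define the residual
$$
\boldsymbol\rho=\boldsymbol\Pi\{\xi\nabla\ell(\boldsymbol\phi^0+\boldsymbol\Delta^*)\}.
$$
Lemma A.2.1 gives $\boldsymbol\Pi\{\mathbf W\boldsymbol\Delta^*\}=\boldsymbol\Delta^*$. By Taylor's formula,
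$$
\boldsymbol\rho=\boldsymbol\Pi\Big\{\sum_{k=0}^Ja_k[\boldsymbol\Delta^*,\dots,\boldsymbol\Delta^*]+\mathbf q\Big\}-\boldsymbol\Delta^*,\qquad\|\mathbf q\|_\infty\le(\Lambda^C\epsilon)^{J+1}.
$$

Expand by multilinearity. By (A.3), all terms cancel against $\boldsymbol\Delta^*$ except $\mathbf q$, the term $a_1[\boldsymbol\Delta_J]$, and the terms $a_k[\boldsymbol\Delta_{j_1},\dots,\boldsymbol\Delta_{j_k}]$ with $k\ge2$ and $j_1+\dots+j_k>J$. For a given total $j$, there are at most $2^j$ terms of the last kind, each bounded by $(\Lambda^C\epsilon)^j$. Since $\boldsymbol\Pi$ has bounded row sums,
$$
\|\boldsymbol\rho\|_\infty\le(\Lambda^C\epsilon)^J\le N^{-5}.
$$
Write $\|\mathbf v\|^2=\sum_{\mathbf i}\|\mathbf v_{\mathbf i}\|^2$. By Lemma A.2, the derivative of the criterion at $\boldsymbol\phi^0+\boldsymbol\Delta^*$ in a direction $\mathbf v\in\mathcal V$ is $\langle\mathbf v,\boldsymbol\rho\rangle_W$. Its absolute value is at most $CN^{-9/2}\|\mathbf v\|$.

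Next, if $\|\mathbf u\|_\infty\le3\epsilon$ and $\mathbf v\in\mathcal V$, then
$$
-\sum_{\mathbf i}\xi_{\mathbf i}\mathbf v_{\mathbf i}^\top\nabla^2\ell_{\mathbf i}(\boldsymbol\phi^0_{\mathbf i}+\mathbf u_{\mathbf i})\mathbf v_{\mathbf i}
=\langle\mathbf v,\mathbf v\rangle_W-\langle\mathbf v,\mathcal T\mathbf v\rangle_W+O(\Lambda^C\epsilon)\|\mathbf v\|^2
=\{1+o(1)\}\langle\mathbf v,\mathbf v\rangle_W .
$$
It follows that the criterion is strictly smaller on the sphere of radius $N^{-4}$ in $\mathcal V$ around $\boldsymbol\phi^0+\boldsymbol\Delta^*$ than at its centre. By concavity, every global maximiser lies inside this sphere. The criterion is strictly concave there, so the maximiser exists and is unique. Both assertions follow. ∎

**Proof of Theorem 1.**

The procedure uses at most $R(r+1)^2=o(N^2)$ folds. With probability tending to one, Lemma A.4 applies to all of them. Let $\bar{\boldsymbol\delta}_{j,K}$ be the average of $\boldsymbol\delta_j$ over the $KR$ folds that enter $\bar{\boldsymbol\beta}_K$. By (2.3),
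$$
\widetilde{\boldsymbol\beta}_r-\boldsymbol\beta^0=\sum_{j=1}^J\mathbf U_j+o_P(N^{-1/2}),\qquad\mathbf U_j=\sum_{K=1}^{r+1}c_{r,K}\,\bar{\boldsymbol\delta}_{j,K}.
$$
We set $\mathbf B_r=\sum_{j=2}^JE\mathbf U_j$.

*The linear term.* In each cell, the weights $\xi_{\mathbf i}$ of the $K$ folds of a partition average to one. Hence
$$
\mathbf U_1=\bar{\mathbf W}^{-1}\frac1N\sum_{\mathbf i}\mathbf G_{\mathbf i}^\top\nabla\ell_{\mathbf i}.
$$
By Assumption 2.2, this has mean zero and covariance $\bar{\mathbf W}^{-1}/N$. It is a sum over independent clusters. After scaling by $\sqrt N$, the fourth moments of the cluster sums add up to at most $CL^3/N\to0$. Lyapunov's theorem gives $\sqrt N\,\bar{\mathbf W}^{1/2}\mathbf U_1\to_DN(\mathbf 0,\mathbf I_p)$.

*Fluctuation of the other terms.* Let $2\le j\le J$, and let $\mathbf g_j(K)$ be the conditional mean of $\boldsymbol\delta_j$ given the data. By Lemma A.3.2, for all $K\le r+1$ the standard deviations of $\boldsymbol\delta_j$ and of $\mathbf g_j(K)$ are at most
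$$
s_j=\Lambda^{Cj}(Nm^{j-1})^{-1/2}.
$$
The $R$ repetitions are independent given the data, so $\|\bar{\boldsymbol\delta}_{j,K}-\mathbf g_j(K)\|_{L^2}\le s_j/\sqrt R$.

Put $r'=\min(r,2j)$. By Lemma A.3.3 and (2.3),
$$
\sum_{K=1}^{r+1}c_{r,K}\,\mathbf g_j(K)=\sum_{K=1}^{r'+1}c_{r',K}\,\mathbf g_j(K),
$$
because both sides equal $\mathbf g_j(0)$ when $r>2j$. Therefore
$$
\|\mathbf U_j-E\mathbf U_j\|_{L^2}\le\big(2^{2j+1}+2^{r+1}/\sqrt R\big)s_j\le\big(2^{2j+1}+2m^{1/4}\big)s_j .
$$
The sum of these bounds over $j\ge2$ is at most $\Lambda^Cm^{-1/4}N^{-1/2}=o(N^{-1/2})$.

*The bias.* By Lemma A.3.4 and (2.3), all powers $K^s$ with $s\le r$ are removed, so
$$
E\mathbf U_j=\sum_{s=r+1}^{2j}\boldsymbol\gamma_{j,s}\sum_Kc_{r,K}K^s .
$$
This vanishes unless $r+1\le2j$. In that case $|\sum_Kc_{r,K}K^s|\le(4j)^{2j}$, and so
$$
\|E\mathbf U_j\|\le(CjL)^{Cj}\,m^{-\max(r+1,\,j/2)} .
$$
For $2r+2\le j<J$, the ratio of successive bounds is at most $\Lambda^Cm^{-1/2}\le1/2$. The sum over $j$ is therefore at most $\{C(r+1)L\}^{C(r+1)}m^{-(r+1)}$, as claimed.

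*The information matrix.* Apply the last assertion of Lemma A.4 with $K=1$, and minimise over $\pi$ as in (2.1). This gives $\mathbf b^\top\widehat{\mathbf W}\mathbf b=\{1+o_P(1)\}\mathbf b^\top\bar{\mathbf W}\mathbf b$, uniformly in $\mathbf b$. ∎

**Proof of Theorem 2.**

Here $K=L=1$ and $\mathbf B_0=\sum_{j=2}^JE\boldsymbol\delta_j$. By Lemma A.3.4, the terms with $j\ge3$ add up to $O(m^{-3/2})$. The remaining term is the mean of
$$
\boldsymbol\delta_2=\bar{\mathbf W}^{-1}\frac1N\sum_{\mathbf i}\mathbf G_{\mathbf i}^\top\big\{a_1[\boldsymbol\Delta_1]+a_2[\boldsymbol\Delta_1,\boldsymbol\Delta_1]\big\}(\mathbf i).
$$

Write $\boldsymbol\Delta_1(\mathbf i)=\boldsymbol\Pi_{\mathbf{ii}}\nabla\ell_{\mathbf i}+\boldsymbol\Delta'_{\mathbf i}$. The second part has mean zero and is independent of $z_{\mathbf i}$. Since $\boldsymbol\Pi\mathbf W\boldsymbol\Pi=\boldsymbol\Pi$, its covariance is $\boldsymbol\Pi_{\mathbf{ii}}+O(m^{-2})$. By (A.1), $\boldsymbol\Pi_{\mathbf{ii}}=H_{\mathbf{ii}}\boldsymbol\iota\boldsymbol\iota^\top+O(1/N)$. Hence
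$$
E\boldsymbol\delta_2=\bar{\mathbf W}^{-1}\frac1N\sum_{\mathbf i}H_{\mathbf{ii}}\,\mathbf G_{\mathbf i}^\top\mathbf t_{\mathbf i}+O(m^{-2}+N^{-1}).
$$
Lemma 1.3 allows us to replace $H_{\mathbf{ii}}$ by $\sum_A1/w_A(\mathbf i)$ at a cost $O(m^{-1}n_{\min}^{-1/2})$. The other remainders are no larger, because $m\ge n_{\min}$ and $N\ge m\,n_{\min}$. Finally, $w_A(\mathbf i)\ge N/(C_1n_A)$ gives $\mathbf B^A=O(n_A/N)$. ∎

**Proof of Theorem 3.**

Let $r=\lceil\log N/\log m\rceil$. Then $r\le\Lambda$ and $\{C(r+1)L\}^C\le m^{1/4}$. Theorem 1 gives
$$
\|\mathbf B_r\|\le m^{-3(r+1)/4}\le N^{-3/4}.
$$
Since $m\to\infty$, we have $r=o(\Lambda)$, so the number of fits is at most $4^r(r+1)^2=N^{o(1)}$.

For fixed $r$, Theorem 1 gives $\mathbf B_r=O(m^{-r-1})$ under Assumption 1(a), where $L=1$. Under Assumption 1(b), it gives the same bound times a power of $\Lambda$. In each case the stated rate condition implies $\sqrt N\,\mathbf B_r\to\mathbf 0$, and Slutsky's lemma completes the proof. ∎
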